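# Ellipses, weighted equilibrium measures and orthogonal polynomials on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w=e^{-Q}$ be a weight on $\mathbb R^N$, and let $M(z)$ be the mean of $Q$ over the ellipse $\theta\mapsto\operatorname{Re}(e^{i\theta}z)$. We compute the weighted pluricomplex Green function when $Q$ is convex, and when $Q$ is even and $M$ is plurisubharmonic. In the second case the weighted equilibrium measure is the real projection of that of $(\mathbb C^N,e^{-M})$. This determines its support when $Q$ is any positive power of any norm, and answers a question of Bloom for these weights. For smooth, strictly convex homogeneous $Q$ of degree greater than two, we replace Bloom's root asymptotics for the leading coefficients of orthonormal polynomials by strong asymptotics.

## Introduction

Bloom [Bl, Theorems 2.1 and 2.2] showed that the Green function $V_{E,Q}$ and the equilibrium measure of a weighted compact set in $\mathbb C^N$ are determined by those of a circular set $Z\subset\mathbb C^{N+1}$. He then studied the leading coefficients $a_\alpha$ of the orthonormal polynomials for $e^{-H}dx$ on $\mathbb R^N$, where $H$ is homogeneous of degree $\gamma$. If $d=|\alpha|\to\infty$ and $\alpha/d$ tends to an interior point $\theta$ of the simplex, then [Bl, (4.24)]
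$$a_\alpha^{1/d}\,d^{1/\gamma}\to 1/\tau^w(S_w,\theta).\tag{0.1}$$
Here $w=e^{-H/2}$, $S_w$ is the support of the weighted equilibrium measure, and $\tau^w$ is a directional Tchebyshev constant. Bloom asked for $S_w$ explicitly when $N>1$.

For $N=1$, the support is given by the Mhaskar–Rakhmanov–Saff numbers [SaTo], and strong asymptotics are due to Lubinsky and Saff [LS]. For unweighted convex bodies in $\mathbb R^N$, the Green function is described by complexified ellipses. This is due to Lundin [Lu] and Baran [Ba1] in the symmetric case, and to Burns, Levenberg and Ma'u [BuLM1] in general. Our use of ellipses comes from these papers.

With a weight there is a disc formula involving all analytic discs [MS], and there are particular examples, such as $Q=\frac12\log(1+|x|^2)$ in [BLMP]. The sets that occur as supports are characterized in [AG]. We know of no earlier determination of $V_{\mathbb R^N,Q}$ or $S_w$ for general convex weights when $N>1$.

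In this paper we compute both sides of Bloom's correspondence for such weights, and we sharpen (0.1). Put $dm=d\theta/2\pi$ and
$$z_\theta=\operatorname{Re}(e^{i\theta}z),\qquad M(z)=\int Q(z_\theta)\,dm,\qquad A(z)=\int D^2Q(z_\theta)\,dm .$$
For even $Q$, the function $M$ is plurisubharmonic (PSH) if $Q$ is convex, or if $Q$ is a convex increasing function of the logarithm of a norm (Theorem 3.1). Our principal results follow.

**Theorem 2.1(a).** *If $Q$ is even and $M$ is PSH, then*
$$V_{\mathbb R^N,Q}(z)=\inf_{s>0}\Big\{s+\int Q\Big(\frac{z_\theta}{\sqrt{\sinh^2s+\cos^2\theta}}\Big)dm\Big\}.$$

Part (b) treats all convex $Q$, on $\mathbb R^N$ or on a compact convex set.

**Theorem 4.1.** *If $Q$ is even and $M$ is PSH, then $\operatorname{Re}_*\mu_{eq}(\mathbb C^N,e^{-M})=\mu_{eq}(\mathbb R^N,e^{-Q})$.*

**Theorem 4.2.** *If $\{H\le1\}$ is convex, then*
$$S_w=\Big\{H\le \sqrt\pi\,\Gamma(\tfrac\gamma2)\big/\Gamma(\tfrac{\gamma+1}2)\Big\}.$$
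*For $\gamma\ge1$, this equality holds only if $H$ is convex.*

**Theorem 6.1.** *Let $\gamma>2$, and let $H$ be smooth with $D^2H>0$ away from $0$. Then, uniformly in $|\alpha|=d$,*
$$a_\alpha=(1+o(1))\,(4\pi)^{N/4}\,2^d\,b_\alpha,$$
*where $b_\alpha$ is the leading coefficient for the circular measure $e^{-2M}\sqrt{\det A}\,dx\,dy$ on $\mathbb C^N$.*

In section 3 we also extend Baran's formula [Ba2] for the homogeneous extremal function from norms on $\mathbb R^2$ to all dimensions. In section 5 we make (0.1) uniform in $\alpha$ for every $H$, with error $O(d^{-1}\log d)$ if $H$ is Hölder continuous.

We do not determine $S_w$ when $M$ is not PSH. We do not prove strong asymptotics outside the hypotheses of Theorem 6.1.

## 1. Preliminaries

Let $\mathcal L$ be the Lelong class, and let $\mathcal H$ be its logarithmically homogeneous members. For $w=e^{-Q}$ on $E$, put
$$V_{E,Q}=\sup\{u\in\mathcal L: u\le Q\text{ on }E\},\qquad \mu_{eq}(E,w)=(dd^cV_{E,Q}^*)^N .$$
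We write $z=x+iy$ and normalize so that $(dd^cu)^N=4^NN!\det(u_{z_j\bar z_k})\,dx\,dy$.

A *field* on $E=\mathbb R^N$ or $\mathbb C^N$ is a continuous function with $Q(x)/\log|x|\to\infty$ at infinity. We use the following facts about $V=V_{E,Q}$ ([SaTo, Appendix B], [K]).

- $V$ is continuous and $V-\log^+|z|$ is bounded.
- $\mu_{eq}$ has mass $(2\pi)^N$ and compact support $S_w\subset\{V=Q\}$.
- If $u\in\mathcal L$ and $u\le Q$ on $S_w$, then $u\le V$.

A competitor for $V$ is bounded by $\log^+|z|+C$, so only the values of $Q$ on a large ball matter. Hence, if fields converge locally uniformly and satisfy the growth condition uniformly, their Green functions converge uniformly and their equilibrium measures converge weakly.

For $u\in\mathcal L$, the function $\tilde u(t,z)=u(z/t)+\log|t|$ extends to an element of $\mathcal H(\mathbb C^{N+1})$. Its restriction to $t=0$ is the Robin function
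$$\rho_u(z)=\limsup_{\zeta\to\infty}\big(u(\zeta z)-\log|\zeta|\big).$$
Put $H_Z=\sup\{u\in\mathcal H:u\le0\text{ on }Z\}$. For compact $E$ and $Z=\{(t,t\lambda):\lambda\in E,\ |t|=w(\lambda)\}$, Bloom's theorem states that $H_Z(t,z)=V_{E,Q}(z/t)+\log|t|$ for $t\ne0$.

We use Kiselman's minimum principle [Ki] in the following form. If $G(z,\operatorname{Re}\sigma)$ is PSH on $\mathbb C^N\times\{\operatorname{Re}\sigma>s_0\}$ and bounded below, then $\inf_{s>s_0}G(z,s)$ is PSH.

If $Q$ is a field on $\mathbb R^N$, then $M$ is a circular field on $\mathbb C^N$. For $Q\in C^2$ we have
$$4M_{z_j\bar z_k}=A_{jk}.\tag{1.1}$$
In particular, $M$ is PSH when $Q$ is convex. When $M$ is PSH, $r\mapsto M(e^rz)$ is convex and nondecreasing. We denote its left derivative at $r=0$ by $T(z)$.

Finally, let $\chi$ be a radial mollifier on $\mathbb C^N$, and put
$$Q_\epsilon(x)=\int Q(x+\epsilon\operatorname{Re}v)\chi(v)\,dv+\epsilon|x|^2.\tag{1.2}$$
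Then $M_\epsilon(z)=\int M(z+\epsilon v)\chi(v)\,dv+\epsilon|z|^2/2$. So if $M$ is PSH, then $A_\epsilon>0$. If $Q$ is convex, then $D^2Q_\epsilon>0$ and $Q_\epsilon\downarrow Q$ as $\epsilon\downarrow 0$.

## 2. The weighted Green function

Given $z=x+iy$, $s>0$ and $a\in\mathbb R^N$, put
$$c=\frac{x-a}{\cosh s}+i\frac{y}{\sinh s},\qquad f(\sigma)=a+\tfrac12(ce^{\sigma}+\bar ce^{-\sigma}).$$
Then $f(s)=z$ and $f(i\theta)=a+c_\theta$. Define
$$G(z,s,a)=\int Q(a+c_\theta)P_s(\theta)\,dm,\qquad P_s(\theta)=\frac{\sinh s}{\cosh s-\cos\theta}.\tag{2.1}$$
Let $u\in\mathcal L$ with $u\le Q$ on $\mathbb R^N$. Then $u(f(\sigma))-\operatorname{Re}\sigma$ is a subharmonic function of $e^{-\sigma}$ in the punctured unit disc, and it is bounded above. So, for every $Q$,
$$V_{\mathbb R^N,Q}(z)\le s+G(z,s,a).\tag{2.2}$$

If $Q$ is even and $a=0$, we may replace $P_s$ by its $\pi$-periodic part $\sinh s\cosh s/(\sinh^2s+\sin^2\theta)$. The substitution $\tan\phi=\coth s\tan\theta$ then gives
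$$G(z,s,0)=\int Q(z_\phi/D)\,dm(\phi),\qquad D=\sqrt{\sinh^2s+\cos^2\phi}.\tag{2.3}$$
Here $z_\phi/D=c_\theta$ and $d\theta=\sinh s\cosh s\,D^{-2}d\phi$.

**Theorem 2.1.** *(a) If $Q$ is an even field on $\mathbb R^N$ and $M$ is PSH, then*
$$V_{\mathbb R^N,Q}(z)=\inf_{s>0}\,\{s+G(z,s,0)\}.\tag{2.4}$$
*(b) Let $Q$ be a convex field on $E=\mathbb R^N$. Alternatively, let $E\subset\mathbb R^N$ be compact and convex, and let $Q$ be convex and lower semicontinuous on $E$, finite on a set with interior points, and $+\infty$ off $E$. Then*
$$V_{E,Q}(z)=\inf_{s>0,\ a\in\mathbb R^N}\{s+G(z,s,a)\}.\tag{2.5}$$

For compact $E$, this also computes $H_Z$. The case $Q=0$ on $E$ is the setting of [BuLM1].

Put $G(z,s)=G(z,s,0)$ in case (a), and $G(z,s)=\inf_aG(z,s,a)$ in case (b).

**Lemma 2.1.** *If $E=\mathbb R^N$, then $G(z,\operatorname{Re}\sigma)$ is PSH on $\mathbb C^N\times\{\operatorname{Re}\sigma>0\}$.*

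**Proof:** Under (1.2), $G_\epsilon\to G$ locally uniformly in case (a), and $G_\epsilon\downarrow G$ in case (b). So we may assume that $Q$ is smooth, with $D^2Q>0$ in case (b).

We have $\partial_aG(z,s,a)=\tanh s\int\nabla Q(a+c_\theta)\,dm$. In case (b), the minimizing $a$ is therefore unique, depends smoothly on $(z,s)$, and is characterized by
$$\int\nabla Q(a+c_\theta)\,dm=0.\tag{2.6}$$
In case (a), (2.6) holds with $a=0$ by symmetry.

Condition (2.6) does not involve $s$, and it is unchanged when $c$ is multiplied by $e^{i\psi}$. Hence the same center $a$ serves at every point of the curve $\sigma\mapsto(f(\sigma),\sigma)$.

We use $P_s\cos\theta/\cosh s=P_s-\tanh s$ and
$$\coth\frac{s-i\theta}2=\frac{\sinh s+i\sin\theta}{\cosh s-\cos\theta}.$$
Together with (2.6), these give, along the curve,
$$G=\int Q(a+c_\theta)\operatorname{Re}\coth\frac{\sigma-i\theta}2\,dm,\qquad 2\,\partial_zG=\int\nabla Q(a+c_\theta)\coth\frac{\sigma-i\theta}2\,dm.$$
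The first expression is harmonic in $\sigma$ and the second is holomorphic. So the tangent vector $(f'(\sigma),1)$ lies in the kernel of the Levi form of $G$. It remains to check positivity in the $z$ directions.

In case (b), $G(\cdot,s)$ is convex, being a partial minimum of a jointly convex function. In case (a), we use the $\pi$-periodic part of $P_s$ and the identity
$$\frac{\cos^2\theta}{\cosh^2s}+\frac{\sin^2\theta}{\sinh^2s}=\frac{\sinh^2s+\sin^2\theta}{\sinh^2s\cosh^2s}.$$
This gives
$$4G_{z_j\bar z_k}(z,s)=\frac{A_{jk}(c)}{\sinh s\cosh s},\tag{2.7}$$
and this matrix is nonnegative by (1.1). ∎

**Proof of Theorem 2.1:** Let $U$ be the right side of (2.4) or (2.5). By (2.2), $V\le U$.

Suppose $E=\mathbb R^N$. By Lemma 2.1 and Kiselman's principle, $U$ is PSH. Taking $a=0$ and $e^s=2+|z|$ shows that $U\in\mathcal L$. Letting $s\to0$, in (2.3) or with $a=x$, shows that $U\le Q$ on $\mathbb R^N$. Thus $U=V$.

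Now let $E\subset\{|x|\le R\}$, and put $Q_k(x)=\min_{e\in E}(Q(e)+k|x-e|)$. These are convex fields. They increase to $Q$ and satisfy $Q_k\ge\min Q+k(|x|-R)_+$. So $U_k\le V_{E,Q}$, and it suffices to prove that $U(z)\le \ell:=\lim U_k(z)$.

Choose $(s_k,a_k)$ realizing $U_k(z)$ up to $1/k$, with corresponding $c_k$. The $s_k$ are bounded, so we may assume $s_k\to s$. Since $P_s\ge\tanh(s/2)$ and $|a|+|c|\le C\int|a+c_\theta|\,dm$, we get
$$(|a_k|+|c_k|)\,s_k\le C(k^{-1}+s_k).$$
If $s>0$, a subsequence of $a_k$ converges, and Fatou's lemma gives $U(z)\le\ell$.

If $s=0$, then $c_k\sinh s_k\to0$, so $y=0$. The barycenter of $a_k+(c_k)_\theta$ with respect to $P_{s_k}dm$ is $x-\sinh s_k\operatorname{Re}c_k$, which tends to $x$. Jensen's inequality gives $Q(x)\le\ell$. Finally $U(x)\le Q(x)$, as before. ∎

## 3. Weights defined by a norm

**Lemma 3.1.** *Let $F>0$ be smooth, even and convex on $\mathbb R^N$, with $x\cdot\nabla F\le F$. Then $\int\log F(z_\theta)\,dm$ is PSH.*

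**Proof:** Fix $z$ and $v\in\mathbb R^N$. Put $n(\theta)=F(z_\theta)$ and $f(\theta)=v\cdot\nabla F(z_\theta)$, and let primes denote $d/d\theta$. By (1.1), we must show that
$$\int \frac{D^2F(v,v)}{n}\,dm\ge\int\frac{f^2}{n^2}\,dm .$$
Since $z_\theta''=-z_\theta$, we have $D^2F(z_\theta',z_\theta')\le n''+n$. For any function $g(\theta)$, expanding $D^2F(v-gz_\theta',v-gz_\theta')\ge0$ gives
$$D^2F(v,v)\ge2gf'-g^2(n''+n).$$

Now $f(\theta+\pi)=-f(\theta)$ and $n(\theta+\pi)=n(\theta)$. So we can choose $g$ with $g(\theta+\pi)=-g(\theta)$ and $(g/n)'=-f/n^2$. Integration by parts gives
$$\int\frac{gf'}n\,dm=\int\frac{f^2}{n^2}\,dm,\qquad \int\frac{g^2n''}{n}\,dm=\int\Big(\frac{f^2}{n^2}-g'^2\Big)dm.$$
Hence
$$\int \frac{D^2F(v,v)}{n}\,dm\ge\int\frac{f^2}{n^2}\,dm+\int(g'^2-g^2)\,dm.$$
The last integral is nonnegative by Wirtinger's inequality, because $g$ has mean zero. ∎

**Theorem 3.1.** *Let $\|\cdot\|$ be a norm on $\mathbb R^N$. Let $Q=\varphi(\log\|x\|)$, where $\varphi$ is convex, nondecreasing and bounded below. Then $M$ is PSH. The same is true for $Q=\log\|x\|$.*

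**Proof:** The function $F=\max(1,\|x\|)$ is Lipschitz and satisfies $x\cdot\nabla F\le F$ almost everywhere. Its mollification at scale $\epsilon$, increased by $C\epsilon$, satisfies the hypotheses of Lemma 3.1. This proves the result for $\log^+\|x\|$.

The general case follows from $\varphi(t)=\varphi(-\infty)+\int(t-r)_+\,d\varphi'(r)$. The function $\log\|x\|$ is a decreasing limit of such fields' truncations $\max(\log\|x\|,-k)$. ∎

For $\log\|x\|$ on $\mathbb R^3$, the conclusion also follows from the theorem that three-dimensional normed spaces embed in $L_0$ [KKYY]. That theorem suggested Lemma 3.1.

**Corollary 3.1.** *Let $\|\cdot\|$ be a norm on $\mathbb R^{N+1}$, and let $Z=\{e^{i\theta}x:\|x\|=1\}$. Then*
$$H_Z(z)=\log2+\int\log\|z_\theta\|\,dm.$$

**Proof:** By Theorem 3.1, the right side belongs to $\mathcal H$. It equals $\log\|x\|$ at real points, so it is at most $H_Z$.

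Conversely, let $u\in\mathcal H$ with $u\le0$ on $Z$. The function $\zeta\mapsto u(\frac12(z+\zeta^2\bar z))$ is subharmonic, and at $\zeta=e^{-i\theta}$ it is at most $\log\|z_\theta\|$. So $u(z)-\log2\le\int\log\|z_\theta\|\,dm$. ∎

The set $Z$ is the closure of Bloom's circular set for $w(x)=1/\|(1,x)\|$. For $\mathbb R^2$, the corollary is Baran's formula [Ba2]. For Euclidean norms it is due to Siciak and Drużkowski; see [BS, §2].

## 4. Equilibrium measures

The idea of varying the mass, used in the next lemma, comes from the one-variable theory of Buyarov and Rakhmanov [BR].

**Lemma 4.1.** *Let $Q$ be a field on $\mathbb R^N$ and $0<t<1$. If $tV_{\mathbb R^N,Q/t}(x_0)=Q(x_0)$, then $x_0\in S_w$.*

**Proof:** Otherwise there is a real quadratic polynomial $p$ with $p(x_0)>1$ and $|p|\le1$ on $S_w$. The function $tV_{\mathbb R^N,Q/t}+\frac{1-t}2\log|p|$ belongs to $\mathcal L$ and is at most $Q$ on $S_w$. So it is at most $V_{\mathbb R^N,Q}$ everywhere. This is false at $x_0$. ∎

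**Theorem 4.1.** *Let $Q$ be an even field on $\mathbb R^N$ with $M$ PSH. Then*
$$\operatorname{Re}_*\mu_{eq}(\mathbb C^N,e^{-M})=\mu_{eq}(\mathbb R^N,e^{-Q}).\tag{4.1}$$
*If $Q\in C^2$, this measure has density*
$$N!\int_{\{y:\,T(x+iy)\le1\}}\det A(x+iy)\,dy.$$
*Moreover, in $\mathbb R^N$ we have $\{T<1\}\subset S_w\subset\{T\le1\}$. If $Q$ is convex or homogeneous, then $S_w=\{T\le1\}$.*

A push-forward formula for unweighted convex bodies is proved in [BuLM2].

**Proof:** Kiselman's principle and the maximum principle on lines give $V_{\mathbb C^N,M}(z)=\inf_{r\ge0}(r+M(e^{-r}z))$. This function equals $M$ exactly on $\{T\le1\}$.

By Berman's theorem [Be], the equilibrium measure of a $C^2$ field $M$ on $\mathbb C^N$ is the restriction of $(dd^cM)^N$ to the set where $V_{\mathbb C^N,M}=M$. So for $Q\in C^2$,
$$\nu:=\mu_{eq}(\mathbb C^N,e^{-M})=N!\,\mathbf 1_{\{T\le1\}}\det A\,dx\,dy.$$
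The density formula therefore follows from (4.1).

To prove (4.1), we may assume by (1.2) that $Q$ is smooth and $A>0$. Then $\{T=1\}$ has measure zero. Differentiating (2.3) and returning to the variable $\theta$ gives
$$\partial_sG(z,s)=-T(c).\tag{4.2}$$
Put $V_s(z)=\inf_{r>s}(r+G(z,r))$. These functions are PSH and decrease to $V_{\mathbb R^N,Q}$ as $s\downarrow0$. By Lemma 2.1, $G$ is convex in $s$. So $V_s=s+G(\cdot,s)$ on the open set where $T(c)<1$.

The map $\Phi_s(c)=\cosh s\operatorname{Re}c+i\sinh s\operatorname{Im}c$ has Jacobian $(\sinh s\cosh s)^N$. Hence (2.7) gives $(dd^cV_s)^N\ge(\Phi_s)_*\nu$. Letting $s\downarrow0$, we get $\mu_{eq}(\mathbb R^N,e^{-Q})\ge\operatorname{Re}_*\nu$. The masses are equal, so (4.1) holds.

For real $x$, (4.2) gives
$$G(x,s)=Q(x)-\int_0^sT(x/\cosh r)\,dr.$$
This identity passes to the limit in (1.2), since derivatives of convergent convex functions converge almost everywhere and locally boundedly. Thus $V_{\mathbb R^N,Q}(x)=Q(x)$ if and only if $T(x)\le1$. Applying this to $Q$ and to $Q/t$, and using Lemma 4.1, gives the two inclusions.

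If $Q$ is convex or homogeneous, then $T(rx)<1$ whenever $T(x)\le1$ and $r<1$. Since $S_w$ is closed, it equals $\{T\le1\}$. ∎

**Example 4.1.** For $Q=\frac\pi2\sum_j(|x_j|-1)_+$, we obtain
$$S_w=\Big\{\sum_j\sqrt{(x_j^2-1)_+}\le1\Big\}.$$
So, unlike in one variable, a convex field can have a nonconvex support.

From now on, $H$ is continuous and positive away from $0$, and $H(cx)=|c|^\gamma H(x)$ for real $c$, with $\gamma>0$. Put
$$Q=H/2,\qquad V=V_{\mathbb R^N,Q},\qquad \rho=\rho_V,\qquad h_\gamma=\frac{\sqrt\pi\,\Gamma(\gamma/2)}{\Gamma((\gamma+1)/2)}.$$

**Theorem 4.2.** *Consider the following statements.*

1. *$\{H\le1\}$ is convex.*
2. *$M$ is PSH.*
3. *Formula (2.4) holds.*
4. *$\rho(z)=\gamma^{-1}\log\big(e\gamma M(2z)\big)$.*
5. *$S_w=\{H\le h_\gamma\}$.*

*For every $\gamma>0$ we have $1\Rightarrow2\Leftrightarrow3\Leftrightarrow4\Rightarrow5$. For $\gamma\ge1$, all five are equivalent.*

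**Proof:** Theorems 3.1 and 2.1 give $1\Rightarrow2\Rightarrow3$. At real points, $T=\gamma M=H/h_\gamma$, so Theorem 4.1 gives $2\Rightarrow5$.

Let $U$ be the right side of (2.4), and let $\rho_0$ be the function in statement 4. By (2.3),
$$M(z)\cosh^{-\gamma}s\le G(z,s)\le M(z)\sinh^{-\gamma}s.$$
Minimizing in $s$ gives $U(\zeta z)-\log|\zeta|\to\rho_0(z)$ as $\zeta\to\infty$. Hence $3\Rightarrow4$, and $\rho\le\rho_0$ always. Since $e^{\gamma\rho}$ is PSH, $4\Rightarrow2$.

Now assume statement 5, and let $H(x)=h_\gamma$. By the case $N=1$, $U(\zeta x)$ is the weighted Green function of the field $t\mapsto Q(tx)$. Its Riesz measure is the Ullman distribution on $[-1,1]$, whose density is bounded near $1$ [SaTo, Theorem IV.5.1].

The function $g(\zeta)=U(\zeta x)-V(\zeta x)$ is nonnegative, is superharmonic off $[-1,1]$, and vanishes at $1$. Suppose $g\not\equiv0$. The minimum principle then gives $g\ge\epsilon V_{[-1,1]}$ near the segment. So the mean of $V(\zeta x)$ over $|\zeta-1|=r$ is at most $V(x)+O(r)-\epsilon'\sqrt r$. This contradicts subharmonicity. Thus $g\equiv0$, and $\rho=\rho_0$ on $\mathbb R^N$.

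The submean inequality for $e^{\gamma\rho}$ on the circle $x+e^{i\phi}v$ now gives
$$\iint H(x\cos\theta+v\cos\phi)\,dm(\theta)\,dm(\phi)\ge\int H(x\cos\theta)\,dm(\theta)\qquad(x,v\in\mathbb R^N).\tag{4.3}$$
We show that (4.3) forces $H$ to be convex when $\gamma\ge1$. The inequality is preserved when $H(Bx)$ is averaged over matrices $B$ near the identity. So we may assume that $H$ is smooth away from $0$.

Put $\omega(\tau)=\int H(x+\tau v\cos\phi)\,dm-H(x)$. Then (4.3), applied to $\epsilon v$, reads
$$\int|\cos\theta|^\gamma\,\omega(\epsilon/|\cos\theta|)\,dm\ge0.$$
Suppose $D^2H(x)(v,v)<0$. Then $\omega(\tau)\le-c\tau^2$ for $\tau\le\tau_0$, while $|\omega(\tau)|\le C\tau^\gamma$ for $\tau\ge\tau_0$. So the integral is at most
$$C\epsilon^{\gamma+1}-c\epsilon^2\int_{|\cos\theta|>\epsilon/\tau_0}|\cos\theta|^{\gamma-2}\,dm.$$
For $\gamma\ge1$ and small $\epsilon$, this is negative, a contradiction. Hence $H$ is convex. ∎

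## 5. $L^2$ theory of homogeneous weights

Order the monomials by degree, and lexicographically within each degree. For a homogeneous polynomial $h$ of degree $d$, put
$$\mathcal E(h)=\min\Big\{\int_{\mathbb R^N}|p|^2e^{-2Q}dx:\ \deg(p-h)<d\Big\}.$$
Let $\mathcal P_\alpha$ consist of the homogeneous polynomials $z^\alpha+\sum_{\beta<\alpha}c_\beta z^\beta$. Then
$$a_\alpha^{-2}=\min_{h\in\mathcal P_\alpha}\mathcal E(h).\tag{5.1}$$

Let $K=\{\rho<0\}$. The relation between directional Tchebyshev constants and Robin functions goes back to Bloom and Levenberg [BL]. The next theorem is a uniform, quantitative version of it.

**Theorem 5.1.** *Uniformly over nonzero homogeneous $h$ of degree $d$,*
$$\tfrac12\log\mathcal E(h)=\frac d\gamma\log d+\log\|h\|_K+o(d).$$
*If $H$ is locally Hölder continuous, the error is $O(\log d)$.*

**Proof:** The substitution $x\mapsto d^{1/\gamma}x$ gives $\mathcal E(h)=d^{(2d+N)/\gamma}\min\|w^dp\|_2^2$, where the minimum is over the same $p$. Norms are taken on $\mathbb R^N$. We have
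$$|p|\le\|w^dp\|_\infty e^{dV}\quad\text{on }\mathbb C^N.\tag{5.2}$$
It follows that $\|h\|_K\le\|w^dp\|_\infty$ and $\|w^dp\|_2\le C\|w^dp\|_\infty$. Also, $w^d|p|$ attains its maximum in a fixed real ball $B$.

For $0<r<1/2$, let $\omega(r)$ be $\sqrt r$ plus the modulus of continuity of $Q$ near $B$ at scale $\sqrt r$. Taking $s=\sqrt r$ in (2.2) and (2.3) gives
$$V(x+v)\le Q(x)+\omega(r)\qquad(x\in B,\ v\in\mathbb C^N,\ |v|\le r).\tag{5.3}$$
Let $x$ be a maximum point of $w^d|p|$. By (5.2), (5.3) and Schwarz's lemma, $|p(x+v)|\ge|p(x)|/2$ for $|v|\le re^{-d\omega(r)}/4$. Hence
$$\|h\|_K\le\|w^dp\|_\infty\le Cr^{-N/2}e^{Cd\omega(r)}\|w^dp\|_2.$$

For the opposite bound, consider $\Omega=\{\tilde V<0\}\subset\mathbb C^{N+1}$. This is a bounded balanced pseudoconvex domain, and $\Omega\cap\{t=0\}=K$. By the Ohsawa–Takegoshi theorem [OT], $h$ has a holomorphic extension to $\Omega$ whose $L^2$ norm is at most $C\|h\|_{L^2(K)}$, with $C$ depending only on $\Omega$.

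The homogeneous part $P$ of degree $d$ of this extension satisfies the same bound, and $P(0,z)=h(z)$. Put $p=P(1,\cdot)$. By (5.3), for $x\in B$ the ball of radius $cr$ about $(1,x)$ lies in $e^{Q(x)+2\omega(r)}\Omega$. The submean inequality gives
$$\|w^dp\|_\infty\le Cr^{-N-1}e^{2d\omega(r)}\|h\|_K.$$

The error is therefore $O(d\omega(r)+\log(1/r)+\log d)$ for every $r$. This is $o(d)$ when $r\to0$ slowly. In the Hölder case, we take for $r$ a negative power of $d$. ∎

**Corollary 5.1.** *Suppose $\{H\le1\}$ is convex. Then*
$$K=\Big\{z:\int H(z_\theta)\,dm<\frac{2^{1-\gamma}}{e\gamma}\Big\},$$
*and for all $\alpha$ with $|\alpha|=d\ge2$,*
$$d^{-C}\le a_\alpha\,d^{d/\gamma}\min_{h\in\mathcal P_\alpha}\|h\|_K\le d^{C}.$$

This follows from (5.1) and Theorems 4.2 and 5.1. In particular, $\tau^w(S_w,\theta)$ in (0.1) is the unweighted directional Tchebyshev constant of the explicit circular set $\overline K$.

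## 6. Strong asymptotics

Put $J=\sqrt{\det A}$. Let $\mathcal F$ be the space of entire functions with
$$\|f\|_{\mathcal F}^2=\int_{\mathbb C^N}|f|^2e^{-2M}J\,dx\,dy<\infty.$$
Homogeneous polynomials of different degrees are orthogonal in $\mathcal F$. Hence $b_\alpha^{-1}=\min_{h\in\mathcal P_\alpha}\|h\|_{\mathcal F}$.

**Theorem 6.1.** *Let $\gamma>2$, and let $H$ be smooth with $D^2H>0$ away from $0$. Then, uniformly over homogeneous $h$ of degree $d\to\infty$,*
$$\mathcal E(h)=(1+o(1))\,(4\pi)^{-N/2}\,4^{-d}\,\|h\|_{\mathcal F}^2.\tag{6.1}$$
*Consequently $a_\alpha=(1+o(1))(4\pi)^{N/4}2^db_\alpha$, uniformly in $|\alpha|=d$.*

We combine Szegő's outer function on each ellipse with a transform of Bargmann type. The factor $J$ is suggested by the half-form correction in geometric quantization. We first treat fields that are nondegenerate at the origin.

**Proposition 6.1.** *Let $q$ be smooth and even, with $D^2q>0$ everywhere and $q=H/2$ for $|x|\ge1$. Define $M$, $J$, $\mathcal E$ and $\mathcal F$ using $Q=nq$. Then (6.1) holds as $n\to\infty$, uniformly in $h$ and in $d\ge0$.*

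**Proof:** Constants below do not depend on $n$.

*Step 1: an exact identity.* Put
$$\Theta(z)=\int\big(Q(z_\theta)-Q(x)\big)\cot\theta\,dm,\qquad S(z)=Q(x)+i\Theta(z).$$
This is a conjugate function along each ellipse. Thus $\psi\mapsto S(e^{i\psi}z)$ has mean $M(z)$ and no positive Fourier frequencies. Also
$$\Theta_y=-M_x,\qquad\Theta(x,0)=0.\tag{6.2}$$

Let $p=h+{}$terms of lower degree, and put $u=pe^{-Q}$. For entire $f$ with $fe^{-M}J\in L^1$, put
$$Bf(x)=\int f\,e^{-M+i\Theta}J\,dy.$$
Then
$$\langle u,Bf\rangle_{L^2(\mathbb R^N)}=\int p(x)e^{-S}\,\bar f\,e^{-M}J\,dx\,dy.$$
On the circle $\psi\mapsto e^{i\psi}z$, the function $p(x)e^{-S}$ has no frequency above $d$. Its $d$-th Fourier coefficient is $2^{-d}h(z)e^{-M(z)}$.

Averaging over the circle, we see that there is a polynomial $\mathcal Bp$ with
$$\langle u,Bf\rangle=\langle\mathcal Bp,f\rangle_{\mathcal F},\qquad\mathcal Bp=2^{-d}h+\text{terms of lower degree}.$$
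So $\mathcal B$ is a bijection of the polynomials of degree at most $d$, and the minimum of $\|\mathcal Bp\|_{\mathcal F}$ for given $h$ is $2^{-d}\|h\|_{\mathcal F}$. It therefore suffices to prove that, uniformly over all polynomials $p$,
$$\|\mathcal Bp\|_{\mathcal F}^2=\big((4\pi)^{N/2}+o(1)\big)\|u\|_2^2.\tag{6.3}$$

*Step 2: estimates.* Put $\delta(z)=n^{-1/2}(1+|z|)^{1-\gamma/2}$. Then
$$(\delta(z)/\delta(v))^{\pm1}\le(1+|z-v|)^{\gamma/2-1}.\tag{6.4}$$
For a suitable $\theta_0$, we have $|z_\theta|\ge|z|\,|\cos(\theta-\theta_0)|/\sqrt2$. It follows that $A$ and the real Hessian of $M$ are comparable to $\delta^{-2}I$.

Derivatives of $q$ of order at least $3$ are $O((1+|x|)^{\gamma-3})$. Since $\gamma-3>-1$, those of $M$ are $O(n(1+|z|)^{\gamma-3})$. By (6.2), $\Theta=-\int_0^1y\cdot M_x(x,ty)\,dt$. Hence
$$|\partial^\mu M|+|\partial^\mu\Theta|\le C_\mu\delta^{-2}\qquad(|\mu|\ge2).\tag{6.5}$$
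In particular, $J\asymp\delta^{-N}$, and all derivatives of $\log J$ of positive order are bounded.

We use the following theorem of Ma and Marinescu [MM, Theorem 0.1, holomorphic case]. Let $X$ be a complete Hermitian manifold of dimension $N$ with bounded geometry. Let $L$ be a uniformly positive line bundle and $L'$ an auxiliary bundle, whose curvatures are bounded with all their derivatives. Then, for large $n$, the Bergman kernel of $L^n\otimes L'$ is bounded by $Cn^Ne^{-c\sqrt n\operatorname{dist}}$.

We apply this to $\mathbb C^N$ with the metric $A/n$, and to trivial bundles with metrics $e^{-2M/n}$ and $\det(A/n)^{-1/2}$. The hypotheses follow from (6.5), after rescaling the ball of radius $(1+|v|)^{1-\gamma/2}$ about each point $v$. The metric is comparable to $(1+|z|)^{\gamma-2}|dz|^2$, so $\sqrt n\operatorname{dist}(z,v)\ge c|z-v|/\delta(v)$. The reproducing kernel $k$ of $\mathcal F$ therefore satisfies
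$$|k(z,v)|\,e^{-M(z)-M(v)}\sqrt{J(z)J(v)}\le C\delta(z)^{-N}\delta(v)^{-N}e^{-c|z-v|/\delta(v)}.\tag{6.6}$$

*Step 3: wave packets.* Fix $v$. Write $\delta=\delta(v)$, $z=v+\delta\zeta$ and $\zeta=\zeta'+i\zeta''$.

Let $\psi_v(\zeta)$ and $\phi_v(\zeta)$ be $M(z)$ and $\Theta(z)$ minus their first-order Taylor polynomials at $v$. By convexity, $\psi_v\ge0$. Put
$$\ell_v(z)=M(v)+(M_x-iM_y)(v)\cdot(z-v),\qquad \kappa_v(\zeta)=\delta^{2N}J(v)\,k(z,v)\,e^{-M(v)-\ell_v(z)}.$$
Then $\kappa_v$ is entire. By (6.4) and (6.6), $|\kappa_v|e^{-\psi_v}\le Ce^{-c|\zeta|}$.

By (6.4) and (6.5), the derivatives of $\psi_v$, $\phi_v$ and $J(z)/J(v)$ grow at most polynomially in $\zeta$. Cauchy's estimates on balls of radius $(1+|\zeta|)^{-C}$ then show that the functions
$$\beta_v(\zeta')=\int\kappa_v\,e^{-\psi_v+i\phi_v}\frac{J(z)}{J(v)}\,d\zeta''$$
form a bounded subset of the Schwartz space.

Put $\xi=\Theta_x-M_y$. By (6.2), the linear part of $\operatorname{Im}\ell_v+\Theta$ at $v$ is $\xi(v)\cdot(x-\operatorname{Re}v)$, and $\xi_y=-A$. Thus, up to a constant factor of modulus one,
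$$Bk(\cdot,v)(x)=\delta^{-N}e^{M(v)}\,e^{i\xi(v)\cdot x}\,\beta_v\Big(\frac{x-\operatorname{Re}v}\delta\Big).$$

Now $\mathcal Bp(v)=\langle u,Bk(\cdot,v)\rangle$. Integrating its squared modulus gives $\|\mathcal Bp\|_{\mathcal F}^2=\langle\operatorname{Op}(\sigma)u,u\rangle$, where $\operatorname{Op}$ is Weyl quantization and
$$\sigma(x,\eta)=\int_{\mathbb C^N}W_v\Big(\frac{x-\operatorname{Re}v}{\delta(v)},\ \delta(v)(\eta-\xi(v))\Big)\,\delta(v)^NJ(v)\,\frac{dv}{\delta(v)^{2N}}.\tag{6.7}$$
Here
$$W_v(x,\eta)=\int\beta_v(x+t/2)\,\overline{\beta_v(x-t/2)}\,e^{-it\cdot\eta}\,dt.$$
The $W_v$ are again bounded in the Schwartz space.

*Step 4: the symbol class.* Since $-\xi_y=A\ge cI$, the map $X(z)=(x,\xi(z))$ is a diffeomorphism of $\mathbb R^{2N}$. Define the metric
$$g_{X(v)}=\delta(v)^{-2}|dx|^2+\delta(v)^2|d\eta|^2.$$
It equals its symplectic dual.

Let $\Delta$ denote increments from $v$ to $z$. Integration along the segment gives
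$$-\Delta\xi\cdot\Delta y\ge|\Delta y|\,(c|\Delta y|-C|\Delta x|)\int_0^1\delta(v+t\Delta z)^{-2}dt.$$
The last integral is at least $c\,\delta(v)^{-2}$. Therefore
$$|z-v|/\delta(v)\le C\,g_{X(v)}\big(X(z)-X(v)\big)^{1/2}.\tag{6.8}$$
By (6.4) and (6.8), $g$ is slowly varying and temperate, uniformly in $n$.

Put $v=z+\delta(z)\omega$ in (6.7). By (6.4) and (6.8), the integrand at $X(z)$ is $O((1+|\omega|)^{-j})$ for every $j$. The same holds for its derivatives in $g$-unit directions. So $\sigma$ is bounded in $S(1,g)$.

For such a metric, the $L^2$ norm of a Weyl operator is bounded by a seminorm of its symbol in $S(1,g)$. The bound depends only on the structure constants of $g$ ([Hö, Theorem 18.6.3], [Le, Theorem 2.5.1]). By interpolation between derivatives, (6.3) will follow once we show that $\sigma\to(4\pi)^{N/2}$ uniformly.

*Step 5: the limit.* Take $n_j\to\infty$ and arbitrary points $z_j$. Passing to a subsequence, we may assume that $\delta^2D^2M$ and $\delta^2D^2\Theta$, evaluated at $z_j$, converge.

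Fix $\omega$ and let $v=z_j+\delta(z_j)\omega$. By (6.5), $\psi_v$ and $\phi_v$ converge to quadratic forms $\psi$ and $\phi$ that do not depend on $\omega$. The form $\psi$ is positive definite, and $\phi_{\zeta''}=-\psi_{\zeta'}$. Write
$$\psi=\tfrac14A_0\zeta\cdot\bar\zeta+\operatorname{Re}R,\qquad J_0=\sqrt{\det A_0},$$
where $A_0=\lim\delta^2A(z_j)$ and $R$ is a holomorphic quadratic form.

Let $\kappa$ be a limit point of the normal family $\kappa_v$. Apply the reproducing property of $k$ to $f(\zeta)e^{\ell_v}$, with $f$ a polynomial. In the limit we obtain $\int f\bar\kappa e^{-2\psi}=f(0)$.

This property determines $\kappa$. Indeed, suppose an entire function in $L^2(e^{-2\psi})$ is orthogonal to all $\zeta^\mu$. Integration by parts and induction on $|\nu|$ show that it is orthogonal to all $\zeta^\mu\bar\zeta^\nu$, so it vanishes. Hence $\kappa=(2\pi)^{-N}J_0^2e^R$.

By the Cauchy–Riemann equations, $\phi+\operatorname{Im}R$ equals $-\frac12A_0\zeta'\cdot\zeta''$ plus a function of $\zeta'$. A Gaussian integral now gives $\beta_v\to\beta$, where
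$$|\beta(\zeta')|=\pi^{-N/2}J_0\,e^{-A_0\zeta'\cdot\zeta'/2},\qquad\|\beta\|_2^2=\pi^{-N/2}J_0.$$
Let $W$ be the Wigner function of $\beta$.

In (6.7), the argument of $W_v$ converges to a linear function of $\omega$ with Jacobian of modulus $\det A_0=J_0^2$. Also $\delta^NJ\to J_0$. By dominated convergence,
$$\sigma(X(z_j))\to J_0^{-1}\iint W=J_0^{-1}(2\pi)^N\|\beta\|_2^2=(4\pi)^{N/2}.$$
This proves (6.3). ∎

**Proof of Theorem 6.1:** Let $Q=H/2$. Let $0\le\chi\le1$ be an even cutoff, supported in the unit ball and equal to $1$ for $|x|\le1/2$. Put
$$q_\pm=Q\,\big(1-\chi(x/\eta)\big)+\epsilon\chi(x)(|x|^2\pm2).$$
The function $Q\chi(x/\eta)$ is $O(\eta^{\gamma-2})$ in $C^2$. Choose $\epsilon$ small and then $\eta$ small. Then $q_\pm$ satisfy the hypotheses of Proposition 6.1, and $q_-\le Q\le q_+$.

Set $Q_\pm(x)=nq_\pm(n^{-1/\gamma}x)$. Then $Q_-\le Q\le Q_+$, so $\mathcal E_+\le\mathcal E\le\mathcal E_-$. The ratio $\mathcal E(h)/\|h\|_{\mathcal F}^2$ is unchanged when the field is dilated. So Proposition 6.1 gives (6.1) for $Q_\pm$, with an error that is arbitrarily small for large $n$, uniformly in $d$.

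Fix such an $n$. The functions $Q_\pm-Q$ are $C^2$ and compactly supported. Hence $M_\pm-M$ and $A_\pm-A$ are $O(1/|z|)$, and $e^{-2M_\pm}J_\pm/(e^{-2M}J)\to1$ at infinity.

On each ray, the mass of $|h|^2$ with respect to any of these densities escapes to infinity as $d\to\infty$, uniformly in the ray. Thus $\|h\|_{\mathcal F_\pm}/\|h\|_{\mathcal F}\to1$ uniformly in $h$. This proves (6.1), and (5.1) gives the statement about $a_\alpha$. ∎

**Example 6.1.** The hypothesis $D^2H>0$ cannot be weakened to convexity. Take $H=x_1^4+x_2^4$ and $h=z_2^d$. Both sides of (6.1) factor, and their ratio tends to the one-variable ratio in degree zero. That ratio is
$$\frac{2\,\Gamma(5/4)}{\frac14\sqrt{3\pi}\,\Gamma(3/4)\,(8/3)^{3/4}}\approx0.92 .$$
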